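\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,hyperref}
\setlist[enumerate]{label=\rm(\roman*)}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ccx}{\widehat{\mathbb C}}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddc}{dd^c}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Computable thermodynamic formalism for all rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

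\begin{abstract}
We prove that for every computable rational map of degree at least two and every computable potential on the Riemann sphere, the topological pressure is computable, and so is the equilibrium state whenever it is unique. No expansion of the map and no H\"older regularity of the potential is assumed. Binder, He, Li, and Shi had treated Misiurewicz--Thurston maps with H\"older potentials. For the restriction to the Julia set, the only possible exceptions come from the finitely many boundary measures of rotation domains, and we show that such exceptions occur. The main tool is a closing lemma: every long orbit segment in the Julia set of any rational map is shadowed in the mean by a repelling periodic orbit. We also compute the equilibrium states of all expanding Thurston maps with H\"older potentials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The statistics of a dynamical system may be computable even when its picture is not. Rational maps show this clearly. Braverman and Yampolsky \cite{BY06,BY09} found quadratic polynomials with computable coefficients and non-computable Julia sets, whereas Binder, Braverman, Rojas, and Yampolsky \cite{BBRY11} gave one algorithm that computes the measure of maximal entropy of every rational map. That measure is the equilibrium state of the zero potential, and it is natural to ask about all other potentials.

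Binder, He, Li, and Zhang \cite{BHLZ25} computed equilibrium states for distance-expanding maps with H\"older potentials, and in particular for hyperbolic rational maps with geometric potentials. They also gave computable systems without any computable equilibrium state. Binder, He, Li, and Shi \cite[Theorem~1.1]{BHLS25} then proved a general criterion. A unique equilibrium state of a computable potential $\phi$ is computable if the entropy is finite and upper semicontinuous, and
\begin{enumerate}
\item the pressure is uniformly upper semi-computable along a computable sequence of potentials that is dense in a neighborhood of $\phi$;
\item the pressure of $\phi$ is lower semi-computable.
\end{enumerate}
They verified (i) and (ii) for Misiurewicz--Thurston rational maps and H\"older potentials with given bounds on their H\"older constants \cite[Theorem~1.2]{BHLS25}, and they proposed hyperbolic H\"older potentials of general rational maps as a further application. In all these situations the equilibrium state sees exponential expansion. For a general continuous potential it may instead sit at a Cremer point, on the postcritical set of an infinitely renormalizable map, or on the boundary of a Siegel disk.

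We show that hypotheses (i) and (ii) hold for every computable rational map and every computable potential.

\subsection{Main results}

All rational maps have degree at least $2$. Such a map is \emph{computable} if its coefficients are. We write $J$ for its Julia set.

\begin{theorem}\label{thm:sphere}
Let $f\colon\ccx\to\ccx$ be a computable rational map and $\phi\colon\ccx\to\R$ a computable function. Then $P(f,\phi)$ is a computable real number. If $f$ and $\phi$ have a unique equilibrium state, then it is a computable measure.

Moreover, one algorithm, given the degree of $f$ and oracles for its coefficients and for $\phi$, computes $P(f,\phi)$, and the equilibrium state if it is unique, for all pairs $(f,\phi)$ that have an equilibrium state carried by $J$ or by a periodic orbit.
\end{theorem}

The last condition holds for every $\phi$ if $f$ has no rotation domain, and for every $f$ if $\phi$ has an ergodic equilibrium state of positive entropy. Thus Theorem~\ref{thm:sphere} contains \cite[Theorem~1.2]{BHLS25}, with no H\"older assumption, and it contains the uniform computability of the measure of maximal entropy. No single algorithm can handle all pairs $(f,\phi)$; see Remark~\ref{rem:nonuniform}.

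Thermodynamic formalism is often set up on $J$ instead of $\ccx$. Since $J$ need not be computable, a new phenomenon appears. As the invariant curves of a rotation domain approach one of its ends, their invariant measures converge to an invariant measure on $J$, which we call a \emph{boundary measure} (see Subsection~\ref{sub:rational}). For a fixed Siegel disk it is the harmonic measure seen from the center. A rational map has finitely many boundary measures, and they have zero entropy.

\begin{theorem}\label{thm:julia}
Let $f$ be a computable rational map and $\phi\colon\ccx\to\R$ a computable function. Then $P(f|_J,\phi)$ is lower semi-computable, and it is computable unless some boundary measure is an equilibrium state for $f|_J$ and $\phi$. If $f|_J$ and $\phi$ have a unique equilibrium state, then it is computable unless it is a boundary measure.
\end{theorem}

This covers the computable H\"older potentials with $P(f|_J,\phi)>\max_J\phi$, whose equilibrium states are unique \cite{DU91} and have positive entropy. The exception in Theorem~\ref{thm:julia} cannot be removed.

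\begin{theorem}\label{thm:siegel}
Let $\theta$ be a computable number such that $f(z)=e^{2\pi i\theta}z+z^2$ has a Siegel disk at $0$, with conformal radius $r$ and boundary measure $\nu$. There exists a computable $\phi\colon\ccx\to\R$ such that $\nu$ is the unique equilibrium state for $f|_J$ and $\phi$, and $P(f|_J,\phi)=-\log r$. Moreover, the following are equivalent:
\begin{enumerate}
\item $r$ is computable;
\item $P(f|_J,\psi)$ is computable for every computable $\psi\colon\ccx\to\R$;
\item whenever $f|_J$ and a computable $\psi\colon\ccx\to\R$ have a unique equilibrium state, it is computable.
\end{enumerate}
\end{theorem}

Statement (i) is equivalent to the computability of $J$, and it fails for some computable $\theta$ \cite{BY09}. Hedges \cite{He26} recently constructed computable potentials whose unique equilibrium state is a prescribed computable ergodic measure with computable entropy; see also \cite{GH26} for computable ergodic optimization. In Theorem~\ref{thm:siegel} the prescribed measure may be non-computable.

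These results rest on the following statement, in which computability plays no role. Here $\sigma$ is the chordal metric, and a \emph{hyperbolic set} is a compact forward invariant set on which some iterate of $f$ is expanding.

\begin{theorem}\label{thm:closing}
Let $f$ be a rational map.
\begin{enumerate}
\item For each $\eta>0$ there is $n_0$ such that for all $n\geq n_0$ and $x\in J$, some repelling fixed point $p$ of $f^n$ satisfies $\frac1n\sum_{j=0}^{n-1}\sigma(f^j(p),f^j(x))\leq\eta$.
\item The measures equidistributed on repelling periodic orbits are weak$^*$ dense among the invariant probability measures on $J$.
\item For each continuous $\phi\colon J\to\R$, the pressure $P(f|_J,\phi)$ is the supremum of $P(f|_X,\phi)$ over hyperbolic sets $X\subseteq J$.
\end{enumerate}
\end{theorem}

Ergodic measures with positive Lyapunov exponent are approximated by hyperbolic sets through Katok's method; see \cite[Chapter~11]{PU10}. For geometric potentials the analogue of (iii) is due to Przytycki, Rivera-Letelier, and Smirnov \cite{PRS04}. To our knowledge Theorem~\ref{thm:closing} is new for maps that have measures of zero exponent on $J$, apart from special families.

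Finally, \cite[Theorem~1.4]{BHLS25} computes the measure of maximal entropy of a computable expanding Thurston map whose critical points are computable. An extension to H\"older potentials by a cone method is mentioned there without proof. A short argument gives the following uniform statement.

\begin{theorem}\label{thm:thurston}
There is an algorithm that, given oracles for an expanding Thurston map $f\colon\ccx\to\ccx$ and a continuous function $\phi\colon\ccx\to\R$, computes $P(f,\phi)$. If $\phi$ is H\"older continuous with respect to a visual metric for $f$, it also computes the equilibrium state. It needs neither the critical points, nor the visual metric, nor a H\"older exponent or constant.
\end{theorem}

We make no claims about running times, or about equilibrium states that are not unique.

\subsection{Strategy and organization}

As in \cite{BHLS25}, we recover the equilibrium state from the pressure function by convexity. The work lies in bounding the pressure effectively from both sides.

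Lower bounds come from horseshoes, whose existence can be certified in finite time. The difficulty is to show that horseshoes also detect measures of zero exponent, where no expansion is available for closing orbits. We use the minimum principle instead. Let $E$ be a set on which we control the inverse branches of $f$, and let $x\in J$. We extend the function $z\mapsto\sum_{j<N}\sigma(f^j(z),f^j(x))^2$ harmonically from $f^{-N}(E)$ to the sphere. An estimate for Green functions shows that the extension is $o(N)$ at $x$. Hence the function is $o(N)$ at some point of $f^{-N}(E)$, and the orbit of this point can be closed.

Upper bounds come from Ruelle operators with the weight $|Df|^te^{\phi}$ for small $t>0$. The extra factor removes the spurious contribution of periodic critical points.

Sections~\ref{sec:notation} and~\ref{sec:prelim} contain notation and background. Theorem~\ref{thm:closing} is proved in Section~\ref{sec:closing}, Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}, Theorems~\ref{thm:julia} and~\ref{thm:siegel} in Section~\ref{sec:julia}, and Theorem~\ref{thm:thurston} in Section~\ref{sec:thurston}.

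\section{Notation}\label{sec:notation}

The chordal metric is normalized by $\diam\ccx=2$. We write $B(x,s)$ for its open disks, $W_\sigma$ for the associated Wasserstein--Kantorovich metric, and $\omega$ for the spherical area with total mass $1$. The operator $\ddc$ is normalized so that $\ddc\log\sigma(\cdot,y)=\delta_y-\omega$. Measures are Borel probability measures, $\pair{\mu}{u}\coloneqq\int u\dd\mu$, and $\|\cdot\|$ is the uniform norm. For a map $f$ we put
\[
S_nu\coloneqq\sum_{j=0}^{n-1}u\circ f^j,\qquad A_nu\coloneqq\frac1nS_nu,\qquad V_n(z)\coloneqq\frac1n\sum_{j=0}^{n-1}\delta_{f^j(z)}.
\]
In Sections~\ref{sec:closing}--\ref{sec:julia}, $f$ is a rational map of degree $d$, $|Df|$ is the norm of its derivative in the spherical metric, and $L\geq2$ is an integer Lipschitz constant for $f$ with respect to $\sigma$. We abbreviate $P(\phi)\coloneqq P(f,\phi)$ and $P_J(\phi)\coloneqq P(f|_J,\phi)$.

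\section{Preliminaries}\label{sec:prelim}

\subsection{Computable analysis}

We use the standard notions of \cite{We00,HR09}, in the form recalled in \cite[Section~3.1]{BHLS25}. The \emph{ideal points} of $\ccx$ are the Gaussian rationals, and an \emph{ideal disk} has an ideal center and a rational radius less than $2$. A real number is \emph{upper} (resp.\ \emph{lower}) \emph{semi-computable} if it is the infimum (resp.\ supremum) of a computable sequence of rationals. It is computable if and only if it is both.

We use the following facts freely. They are uniform in the data, which may be given by oracles. Inclusion of a recursively compact set in a lower semi-computable open set is semi-decidable. Extrema of computable functions over $\ccx$, or over a finite union of closed ideal disks, are computable. The pairing $\pair{\mu}{u}$ is computable from $\mu$ and $u$. A measure on a recursively compact space $X$ is computable once its integrals against a computable dense sequence in $C(X)$ are uniformly computable. The zeros in $\ccx$ of a nonzero binary form are computable as a multiset, and hence so are the fixed points of $f^n$ for a rational map $f$.

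When a statement is not claimed to be uniform, we may build finitely many rational numbers into the algorithm.

\begin{lemma}\label{lem:sums}
From oracles for an orientation-preserving branched covering map $F\colon\ccx\to\ccx$ and for $u\in C(\ccx)$, one can compute the function $w\mapsto\sum_{y\in F^{-1}(w)}\deg_F(y)u(y)$.
\end{lemma}

\begin{proof}
Given $w$ and $\delta>0$, search for ideal disks $B_1,\dots,B_s$ of radius less than $\delta$, with disjoint closures, such that $w\notin F(\ccx\smallsetminus\bigcup_iB_i)$ and $F(\ol B_i)\subseteq B(w,1)$ for all $i$. These conditions are semi-decidable, and they can be met since $F^{-1}(w)$ is finite. The number of preimages of $w$ in $B_i$, counted with local degree, is the winding number of $F|_{\partial B_i}$ about $w$ in $B(w,1)$. It can be computed from a polygonal approximation. Now evaluate $u$ at the centers of the disks, and use its computable modulus of continuity.
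\end{proof}

\subsection{Thermodynamic formalism}

Let $T$ be a continuous map of a compact metric space $X$ with finite topological entropy. By the variational principle, $P(T,\phi)$ is the supremum of $h_\mu(T)+\pair{\mu}{\phi}$ over invariant measures $\mu$, and an \emph{equilibrium state} is a measure attaining it. The function $P(T,\cdot)$ is convex and $1$-Lipschitz on $C(X)$. Almost every ergodic component of an equilibrium state is an equilibrium state. We refer to \cite[Chapter~9]{Wa82} for these facts and for the definition of pressure by separated sets. We also use the standard identity
\begin{equation}\label{eq:beta}
\beta(\phi)\coloneqq\max\{\pair{\mu}{\phi}:\mu\text{ is invariant}\}=\inf_{n\geq1}\max_XA_n\phi .
\end{equation}

Suppose that the entropy is upper semicontinuous and that $\mu$ is the unique equilibrium state of $\phi$. Then
\begin{equation}\label{eq:diff}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}P(T,\phi+t\psi)=\pair{\mu}{\psi}\qquad\text{for all }\psi\in C(X).
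\end{equation}
Indeed, equilibrium states $\mu_t$ of $\phi+t\psi$ exist and converge to $\mu$ as $t\to0$, and $P(T,\phi+t\psi)-P(T,\phi)$ lies between $t\pair{\mu}{\psi}$ and $t\pair{\mu_t}{\psi}$.

The next proposition is \cite[Theorem~1.1]{BHLS25} with upper semicontinuity and uniqueness replaced by their consequence \eqref{eq:diff}. This form is implicit in \cite[Section~4]{BHLS25}.

\begin{prop}\label{prop:criterion}
Let $X$ be recursively compact, $\phi\in C(X)$ computable, and $\mu$ a measure satisfying \eqref{eq:diff}. Assume that $P(T,\phi)$ is lower semi-computable. Assume also that the numbers $P(T,\psi_i)$ are uniformly upper semi-computable for a computable sequence $\{\psi_i\}$ whose closure contains a neighborhood of $\phi$. Then $\mu$ is computable, uniformly in these data.
\end{prop}

\begin{proof}
The number $U(\psi)\coloneqq\inf_i(P(T,\psi_i)+\|\psi-\psi_i\|)$ is upper semi-computable from $\psi$. It is at least $P(T,\psi)$, with equality for $\psi$ near $\phi$. By convexity and \eqref{eq:diff},
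\[
\pair{\mu}{\psi}=\inf\bigl\{(U(\phi+t\psi)-P(T,\phi))/t:t\in\mathbb Q,\ t>0\bigr\}.
\]
So $\pair{\mu}{\psi}$ is upper semi-computable from $\psi$. Applying this to $-\psi$ shows that it is computable.
\end{proof}

\subsection{Rational maps}\label{sub:rational}

The following facts can be found in \cite{Mi06}. The Julia set is perfect and completely invariant, and it is the Julia set of every iterate. Repelling periodic points are dense in $J$, as is the backward orbit of each point of $J$. For each $\delta>0$ there is $k(\delta)$ such that
\begin{equation}\label{eq:exact}
J\subseteq f^k(B(y,\delta))\qquad\text{for all }y\in J\text{ and }k\geq k(\delta).
\end{equation}
There are finitely many attracting cycles and finitely many rotation domains (Siegel disks and Herman rings). The entropy of $f$ is upper semicontinuous \cite{Ly83}.

Let $U$ be a rotation domain of period $q$. There is a conformal map $\xi$ from a round disk or annulus onto $U$ with $f^q(\xi(\zeta))=\xi(\lambda\zeta)$, where $\lambda$ has modulus $1$ and is not a root of unity. Push the normalized length measure of a circle $|\zeta|=\rho>0$ forward by $\xi$, and average the result over $f^0,\dots,f^{q-1}$. We call the resulting invariant measure a \emph{curve measure}.

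The domain $U$ omits an open set, namely another component of $f^{-q}(U)$. So $\xi$ has radial limits almost everywhere on each boundary circle, by Fatou's theorem. The same construction applied to these radial limits gives an invariant measure on $J$, called a \emph{boundary measure}. By bounded convergence, it is the limit of the curve measures as $\rho$ tends to the radius of that boundary circle. Curve measures and boundary measures are factors of isometries, so they have zero entropy.

By Poincar\'e recurrence and the classification of periodic Fatou components, an ergodic measure that is not carried by $J$ is a curve measure, or is carried by an attracting cycle or by a cycle of Siegel centers. In particular it has zero entropy, and hence
\begin{equation}\label{eq:split}
P(\phi)=\max\{P_J(\phi),\beta(\phi)\},
\end{equation}
where $\beta$ refers to $f\colon\ccx\to\ccx$.

\section{Shadowing in the mean on the Julia set}\label{sec:closing}

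In this section we prove Theorem~\ref{thm:closing}. For the potential theory used here and in Section~\ref{sec:julia}, see \cite{Ra95}.

\subsection{Green functions of preimages}

For $A>0$, let $\cE_A$ be the family of sets $E\subseteq\ccx$ that are finite unions of disjoint closed Jordan domains and carry a measure $m$ with
\[
u_m(z)\coloneqq\int\log\frac{2}{\sigma(z,w)}\dd m(w)\leq A\qquad\text{for all }z\in\ccx .
\]
For $E\in\cE_A$ put $E_k\coloneqq f^{-k}(E)$. The open set $\ccx\smallsetminus E_k$ has finitely many components, each regular for the Dirichlet problem. Let $G_k(z,y)$ be its Green function, taken to be $0$ unless $z$ and $y$ lie in the same component.

\begin{lemma}\label{lem:green}
For each $A>0$, we have $\int G_k(z,y)\dd\omega(z)\to0$ as $k\to\infty$, uniformly in $y\in J$ and $E\in\cE_A$.
\end{lemma}

\begin{proof}
We begin with the usual telescoping estimate from the construction of the measure of maximal entropy. Choose a smooth function $v$ with $\ddc v=\omega-d^{-1}f^*\omega$, and put
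\[
u_k\coloneqq d^{-k}u_m\circ f^k+\sum_{j=0}^{k-1}d^{-j}v\circ f^j,\qquad C_0\coloneqq A+2\|v\|.
\]
Then $|u_k|\leq C_0$. Since $\ddc u_m=\omega$ off $E$, we have $\ddc u_k=\omega$ off $E_k$. So for every $y\in\ccx\smallsetminus E_k$, the function $H\coloneqq\log(2/\sigma(\cdot,y))-u_k+C_0$ is nonnegative, is harmonic off $E_k\cup\{y\}$, and has a logarithmic pole at $y$. By minimality of the Green function,
\begin{equation}\label{eq:H}
G_k(\cdot,y)\leq H,\qquad\log\frac{2}{\sigma(\cdot,y)}\leq H\leq\log\frac{2}{\sigma(\cdot,y)}+2C_0 .
\end{equation}

Fix $\eps_0>0$ with $L\eps_0<1$ and $2\eps_0<\diam J$, and put $t\coloneqq\log(2/\eps_0)+2C_0$. Let $y\in J$. We may assume $y\notin E_k$. Let $U$ be the component containing $y$ of the set $\bigcap_{j=0}^kf^{-j}(B(f^j(y),\eps_0))$.

\smallskip
\emph{Claim 1.} The set $\Omega\coloneqq\{z:G_k(z,y)>t\}$ is contained in $U$.

\emph{Proof of Claim 1.} For $0\leq j\leq k$, the map $f^j$ sends $\ccx\smallsetminus E_k$ into $\ccx\smallsetminus E_{k-j}$. By subordination and \eqref{eq:H},
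\[
G_k(z,y)\leq G_{k-j}(f^j(z),f^j(y))\leq\log\frac{2}{\sigma(f^j(z),f^j(y))}+2C_0 .
\]
Thus $\sigma(f^j(z),f^j(y))<\eps_0$ for all $z\in\Omega$ and $0\leq j\leq k$. By the maximum principle every component of $\Omega$ contains $y$, so $\Omega$ is connected. The claim follows.

\smallskip
\emph{Claim 2.} The domain $U$ is simply connected.

\emph{Proof of Claim 2.} Let $\Gamma\subseteq U$ be a Jordan curve, and let $Q$ be the closed Jordan domain in $B(y,\eps_0)$ bounded by it. Suppose that $j<k$ and $f^j(Q)\subseteq B(f^j(y),\eps_0)$. Then $f^{j+1}(Q)\subseteq B(f^{j+1}(y),1)$. After rotating $f^{j+1}(y)$ to $0$, the map $f^{j+1}$ has no pole on $Q$, and it sends $\Gamma$ into the round disk $B(0,\eps_0)$. By the maximum principle it sends $Q$ into this disk. By induction, $Q\subseteq U$.

\smallskip
\emph{Claim 3.} If $0<\delta<1/4$ and $k\geq k(\delta)$, then $G_k(\cdot,y)\leq t+1$ outside $B(y,8\delta)$.

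\emph{Proof of Claim 3.} Since $\diam f^k(U)<\diam J$, the domain $U$ does not contain $B(y,\delta)$, by \eqref{eq:exact}. Rotate $y$ to $0$. Then $U$ lies in the unit disk and omits a point of modulus less than $\delta$. By Koebe's theorems, a Riemann map $R$ onto $U$ with $R(0)=0$ satisfies $|R(\zeta)|\leq4\delta|\zeta|/(1-|\zeta|)^2$. This is less than $4\delta$ for $|\zeta|\leq1/e$. Hence the Green function $G_U(\cdot,y)$ of $U$ is at most $1$ outside $B(y,8\delta)$. By Claim~1 and the maximum principle, $G_k(\cdot,y)-t\leq G_U(\cdot,y)$ on $\Omega$. Off $\Omega$ we have $G_k(\cdot,y)\leq t$. This proves the claim.

\smallskip
Let $k\geq k(\delta)$. On $\partial B(y,8\delta)$ we have $H\geq\log\frac1{4\delta}$, and on $E_k$ we have $G_k(\cdot,y)=0$. By Claim~3 and the maximum principle on the complement of $E_k\cup\ol{B(y,8\delta)}$, we get $G_k(\cdot,y)\leq(t+1)H/\log\frac1{4\delta}$ outside $B(y,8\delta)$. Therefore
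\[
\int G_k(\cdot,y)\dd\omega\leq\frac{t+1}{\log\frac1{4\delta}}\int H\dd\omega+\int_{B(y,8\delta)}H\dd\omega .
\]
By \eqref{eq:H}, the right side tends to $0$ with $\delta$, uniformly in $k$, $y$, and $E$.
\end{proof}

\begin{lemma}\label{lem:preimage}
Let $A,\eta>0$. For all sufficiently large $N$, all $E\in\cE_A$, and all $x\in J$, there is $z\in f^{-N}(E)$ with $\frac1N\sum_{j=0}^{N-1}\sigma(f^j(z),f^j(x))\leq\eta$.
\end{lemma}

\begin{proof}
The function $s_y\coloneqq\sigma(\cdot,y)^2$ is smooth, and $\ddc s_y\leq C_1\omega$ with $C_1$ independent of $y$. Let $s_{k,y}$ be the continuous function on $\ccx$ that equals $s_y$ on $E_k$ and is harmonic off $E_k$. Then $0\leq s_{k,y}\leq4$. Since $s_y(y)=0$, Green's formula gives
\[
s_{k,y}(y)=\int G_k(\cdot,y)\,\ddc s_y\leq C_1\int G_k(\cdot,y)\dd\omega .
\]
By Lemma~\ref{lem:green}, $s_{k,y}(y)\to0$ uniformly in $y\in J$ and $E\in\cE_A$. Now consider
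\[
\Psi(z)\coloneqq\frac1N\sum_{j=0}^{N-1}s_{N-j,\,f^j(x)}(f^j(z)).
\]
For large $N$ we have $\Psi(x)\leq\eta^2$, uniformly in $x$ and $E$. The function $\Psi$ is continuous on $\ccx$ and harmonic off $E_N$, so it attains its minimum at a point $z\in E_N$. There $f^j(z)\in E_{N-j}$ for all $j$, so
\[
\frac1N\sum_{j=0}^{N-1}\sigma(f^j(z),f^j(x))^2=\Psi(z)\leq\Psi(x)\leq\eta^2 .
\]
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\subsection{Inverse branches}

Fix a repelling periodic point $a$, of period $q$, that is not in the forward orbit of a critical point. Choose a disk $D_0$ centered at $a$ so small that it avoids some repelling cycle of length at least $3$, and that the local inverse $\gamma$ of $f^q$ fixing $a$ contracts $D_0$ into itself. Let $D$ and $D_1$ be the concentric disks with one half and one quarter of its radius.

A \emph{branch of order $n$} is a holomorphic map $g\colon D_0\to\ccx$ with $f^n\circ g=\mathrm{id}$. Branches are injective, and distinct branches of the same order have disjoint images. Let $\kappa_n$ be the largest diameter of $g(\ol D)$ over branches of order $n$. The classical shrinking lemma says that
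\begin{equation}\label{eq:shrink}
\kappa_n\to0 .
\end{equation}
Indeed, the branches omit a cycle of length at least $3$, so they form a normal family. Suppose that branches of orders $n_i\to\infty$ had a nonconstant limit. Their images would eventually contain a fixed disk centered in $J$, and $f^{n_i}$ would map this disk into $D_0$. This contradicts \eqref{eq:exact}.

There are two distinct branches $\gamma_0,\gamma_1$ of a common order $p$ whose images lie in $D$. To see this, pick $b\in D\smallsetminus\{a\}$ and $s\geq1$ with $f^{qs}(b)=a$. By the choice of $a$, the map $f^{qs}$ has a local inverse $\gamma'$ sending $a$ to $b$. Take $\gamma_0\coloneqq\gamma^{k+s}$ and $\gamma_1\coloneqq\gamma'\circ\gamma^k$ with $k$ large.

For a word $\ii=i_1\dots i_l\in\{0,1\}^l$ put $\gamma_{\ii}\coloneqq\gamma_{i_1}\circ\dots\circ\gamma_{i_l}$. Let $m_0$ be the measure on the limit Cantor set that gives mass $2^{-l}$ to each set $\gamma_{\ii}(\ol D)$. Since $f^p$ is $L^p$-Lipschitz, distinct sets $\gamma_{\ii}(\ol D)$ of level $l$ are at distance at least $cL^{-pl}$, for some $c>0$. So $m_0(B(z,s))\leq Cs^\alpha$ for some $C,\alpha>0$ and all $z,s$. Hence $u_{m_0}$ is bounded, and we fix $A$ with $u_{m_0}\leq A/2$.

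Let $\cB_n$ be the set of branches $g$ of order $n$ with $g(\ol D)\subseteq D$.

\begin{prop}\label{prop:branch}
Let $\eta>0$. For all sufficiently large $n$ and all $x\in J$, there is $g\in\cB_n$ such that
\[
\frac1n\sum_{j=0}^{n-1}\sigma\bigl(f^j(g(w)),f^j(x)\bigr)\leq\eta\qquad\text{for all }w\in\ol D .
\]
\end{prop}

\begin{proof}
Fix $M$ with $J\subseteq f^M(D_1)$. Let $l$ be the least integer with $2^l\geq4dn$, and put $N\coloneqq n-M-lp$, so that $n-N=O(\log n)$. The map $f^n$ has at most $(2d-2)n\leq2^{l-1}$ critical values. Call $\ii\in\{0,1\}^l$ \emph{good} if $\gamma_{\ii}(D_0)$ contains none of them. At least half of the words are good. Let $E$ be the union of the sets $\gamma_{\ii}(\ol D)$ over good words. The normalized restriction of $m_0$ to $E$ is at most $2m_0$, so $E\in\cE_A$.

For large $n$, Lemma~\ref{lem:preimage} applied to $f^M(x)$ gives a point $z$, a good word $\ii$, and $w_0\in\ol D$ with
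\[
f^N(z)=\gamma_{\ii}(w_0)\qquad\text{and}\qquad\sum_{j=0}^{N-1}\sigma(f^j(z),f^{M+j}(x))\leq N\eta/2 .
\]
The simply connected domain $\gamma_{\ii}(D_0)$ contains no critical value of $f^N$ or of $f^{N+M}$, since these are critical values of $f^n$. So there is a branch $g'$ with $f^N\circ g'=\gamma_{\ii}$ and $g'(w_0)=z$. As $g'(a)\in J$, there is $b\in D_1$ with $f^M(b)=g'(a)$. Let $g$ be the lift of $\gamma_{\ii}$ under $f^{N+M}$ with $g(a)=b$. It is a branch of order $n$, and $f^M\circ g=g'$. By \eqref{eq:shrink}, $g\in\cB_n$ for large $n$.

For $w\in\ol D$ and $j<N$, both $f^{M+j}(g(w))$ and $f^j(z)$ lie in $f^j(g'(\ol D))$, which has diameter at most $\kappa_{n-M-j}$. Hence
\[
\sum_{j=0}^{n-1}\sigma\bigl(f^j(g(w)),f^j(x)\bigr)\leq N\eta/2+\sum_{i=1}^n\kappa_i+2(n-N),
\]
and this is at most $n\eta$ for large $n$, independently of $x$.
\end{proof}

For $\phi\in C(\ccx)$ define
\[
Z_n(\phi)\coloneqq\sum_{g\in\cB_n}\exp\Bigl(\min_{\ol D}S_n\phi\circ g\Bigr).
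\]
The counting argument below is familiar from the theory of approximate specification; compare \cite{PS05}.

\begin{prop}\label{prop:Z}
We have $\limsup_{n\to\infty}\frac1n\log Z_n(\phi)\geq P_J(\phi)$.
\end{prop}

\begin{proof}
Fix $\eps>0$ and a partition of $\ccx$ into $Q$ cells of diameter at most $\eps$. Let $0<\eta<\eps/4$, let $n$ be large, and let $F\subseteq J$ be $(n,\eps)$-separated: for distinct $x,x'\in F$ there is $j<n$ with $\sigma(f^j(x),f^j(x'))>\eps$. For $x\in F$ choose $g_x\in\cB_n$ by Proposition~\ref{prop:branch}. The set
\[
I(x)\coloneqq\{0\leq j<n:\sigma(f^j(x),f^j(g_x(a)))>\eps/2\}
\]
has at most $2\eta n/\eps$ elements. By separation, $x$ is determined by $g_x$, the set $I(x)$, and the cells containing $f^j(x)$ for $j\in I(x)$. So each branch is chosen at most
\[
\sum_{i\leq2\eta n/\eps}\binom niQ^i\leq e^{nc_1(\eta)}
\]
times, where $c_1(\eta)\to0$ as $\eta\to0$. By uniform continuity of $\phi$, we have $S_n\phi\circ g_x\geq S_n\phi(x)-nc_2(\eta)$ on $\ol D$, where $c_2(\eta)\to0$ as $\eta\to0$. Therefore
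\[
Z_n(\phi)\geq e^{-n(c_1(\eta)+c_2(\eta))}\sum_{x\in F}e^{S_n\phi(x)} .
\]
Take the supremum over $F$. Then let $n\to\infty$, $\eta\to0$, and $\eps\to0$, in this order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closing}}

Each $g\in\cB_n$ is a uniform contraction of the hyperbolic metric of $D$. Its fixed point is a repelling fixed point of $f^n$. So (i) follows from Proposition~\ref{prop:branch}.

For (ii), it suffices to approximate $\frac1s(\mu_1+\dots+\mu_s)$, where the $\mu_i$ are ergodic measures on $J$, not necessarily distinct. Choose $x_i\in J$ with $V_n(x_i)\to\mu_i$, and let $g_i\in\cB_n$ be given for $x_i$ by Proposition~\ref{prop:branch}. The fixed point $p$ of $g_1\circ\dots\circ g_s$ is a repelling fixed point of $f^{sn}$, and $f^{(i-1)n}(p)\in g_i(\ol D)$. So $V_{sn}(p)$ is within $\eta$ of $\frac1s\sum_iV_n(x_i)$ in the metric $W_\sigma$. This proves (ii).

For (iii), extend $\phi$ continuously to $\ccx$. When $\cB_n\neq\emptyset$, the limit set $X'$ of the contractions in $\cB_n$ lies in $J$. The map $f^n|_{X'}$ is expanding and is conjugate to the full shift on $\cB_n$, so $P(f^n|_{X'},S_n\phi)\geq\log Z_n(\phi)$. Hence $X\coloneqq\bigcup_{j<n}f^j(X')$ is a hyperbolic set with $P(f|_X,\phi)\geq\frac1n\log Z_n(\phi)$. Now apply Proposition~\ref{prop:Z}. \qed

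\section{Computability on the Riemann sphere}\label{sec:sphere}

In Propositions~\ref{prop:lower} and~\ref{prop:upper}, the input consists of $d$ and oracles for the coefficients of $f$ and for $\phi\in C(\ccx)$. The algorithms are uniform in this input.

\subsection{Lower bounds for the pressure}

\begin{prop}\label{prop:lower}
The number $P_J(\phi)$ is lower semi-computable from $f$ and $\phi$.
\end{prop}

\begin{proof}
A \emph{certificate} consists of an integer $n\geq1$, an ideal disk $B$, and finite unions $U_1,\dots,U_s$ of ideal disks such that
\begin{enumerate}[label=\rm(\alph*)]
\item $B$ contains a repelling periodic point;
\item the sets $\ol U_i$ are pairwise disjoint and contained in $B$;
\item $f^n(\ol U_i\smallsetminus U_i)\cap\ol B=\emptyset$ and $f^n(U_i)\cap B\neq\emptyset$ for each $i$.
\end{enumerate}
Its \emph{value} is $\frac1n\log\sum_i\exp(\min_{\ol U_i}S_n\phi)$. All three conditions are semi-decidable, and the value is computable. So it suffices to show that $P_J(\phi)$ is the supremum of the values.

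Consider a certificate. By (c), the set $f^n(U_i)\cap\ol B$ is nonempty, open, and closed in $\ol B$, so it equals $\ol B$. Hence $f^n(\ol U_i\cap J)\supseteq\ol B\cap J$, and this set is nonempty by (a). Thus for every word $i_0\dots i_{k-1}$ there is $x\in J$ with $f^{nl}(x)\in\ol U_{i_l}$ for $0\leq l<k$. By (b), these points form a $(k,\eps)$-separated set for $f^n$, with $\eps>0$ independent of $k$. So the value is at most $\frac1nP(f^n|_J,S_n\phi)=P_J(\phi)$.

Conversely, suppose $\cB_n=\{g_1,\dots,g_s\}$ is nonempty. Choose an ideal disk $B$ that contains $a$ and all the sets $g_i(\ol D)$, with $\ol B\subseteq D$. Then choose $U_i$ with $g_i(\ol B)\subseteq U_i$ and $\ol U_i\subseteq g_i(D)$. This is a certificate with value at least $\frac1n\log Z_n(\phi)$. Proposition~\ref{prop:Z} completes the proof.
\end{proof}

\subsection{Upper bounds for the pressure}

For $t>0$ consider the positive operator on $C(\ccx)$ given by
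\[
\cL_tu(w)\coloneqq\sum_{y\in f^{-1}(w)}\deg_f(y)\,|Df(y)|^te^{\phi(y)}u(y).
\]
Critical points contribute $0$, so the local degrees may be omitted. By submultiplicativity,
\[
R_t(\phi)\coloneqq\lim_{n\to\infty}\frac1n\log\|\cL_t^n1\|=\inf_{n\geq1}\frac1n\log\|\cL_t^n1\| .
\]

\begin{prop}\label{prop:upper}
For every $t>0$ we have $P_J(\phi)\leq R_t(\phi)\leq P(\phi)+t\log L$. The number $P(\phi)$ is upper semi-computable from $f$ and $\phi$.
\end{prop}

\begin{proof}
By \eqref{eq:shrink} and the Cauchy estimate, $|Df^n(g(a))|\geq1$ for all large $n$ and all $g\in\cB_n$. So $\cL_t^n1(a)\geq Z_n(\phi)$ for large $n$, and Proposition~\ref{prop:Z} gives the first inequality.

For the second, cover $\ccx$ by the open set $\{|Df|^t<1/d\}$ and by open sets on which $f$ is injective. If $\eps$ is small enough, each closed disk of radius $\eps$ lies in a member of this cover. Then the sum of $|Df|^t$ over the preimages of any one point in any one such disk is at most $L^t$. Let $B_n(x)$ be the set of $y$ with $\sigma(f^j(y),f^j(x))\leq\eps$ for all $j<n$. By induction on $n$,
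\[
\sum_{y\in f^{-n}(w)\cap B_n(x)}|Df^n(y)|^t\leq L^{tn}\qquad\text{for all }x,w\in\ccx .
\]
Let $F$ be a maximal $(n,\eps)$-separated subset of $\ccx$, so that the sets $B_n(x)$ with $x\in F$ cover $\ccx$. Let $o_\phi$ be the modulus of continuity of $\phi$. Then
\[
\|\cL_t^n1\|\leq L^{tn}e^{n\,o_\phi(\eps)}\sum_{x\in F}e^{S_n\phi(x)} .
\]
Letting $n\to\infty$ and then $\eps\to0$ gives the second inequality.

The two inequalities and \eqref{eq:split} show that
\[
P(\phi)=\max\Bigl\{\beta(\phi),\ \inf_{t\in\mathbb Q,\ t>0}R_t(\phi)\Bigr\}.
\]
The first entry is upper semi-computable by \eqref{eq:beta}. So is the second, because $\cL_t^n1$ is computable by Lemma~\ref{lem:sums}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sphere}}

By Proposition~\ref{prop:upper}, Proposition~\ref{prop:criterion}, and the upper semicontinuity of entropy, it remains to show that $P(\phi)$ is lower semi-computable, uniformly so in the situation of the second paragraph of the theorem.

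Let $P_*(\phi)$ be the larger of $P_J(\phi)$ and the supremum of the averages of $\phi$ over periodic orbits. By Proposition~\ref{prop:lower} and the computability of periodic points, $P_*(\phi)$ is lower semi-computable from $f$ and $\phi$. If some equilibrium state is carried by $J$ or by a periodic orbit, then $P(\phi)=P_*(\phi)$. This proves the uniform statement.

Now let $f$ and $\phi$ be computable, and suppose that there is no such equilibrium state. An ergodic equilibrium state exists, so it is a curve measure $\mu$, and $P(\phi)=\pair{\mu}{\phi}$. Let $q$, $\xi$, and $\lambda=e^{2\pi i\theta}$ be as in Subsection~\ref{sub:rational}, and put $F\coloneqq f^q$. Let $\mathbb A$ be a closed round annulus in the domain of $\xi$ whose interior contains the circle that defines $\mu$, and put $Y\coloneqq\xi(\mathbb A)$.

\smallskip
\emph{Claim.} The number $\theta$ is computable.

\emph{Proof of the claim.} After a M\"obius change of coordinate with Gaussian rational coefficients, we may assume that $Y$ separates $0$ from $\infty$ and that $\xi(\zeta)=\zeta e^{u(\zeta)}$, with $u$ holomorphic near $\mathbb A$. Then
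\[
\Theta(\xi(\zeta))\coloneqq2\pi\theta+\operatorname{Im}\bigl(u(\lambda\zeta)-u(\zeta)\bigr)
\]
defines a continuous branch of $\arg(F(z)/z)$ on $Y$. This branch is computable on $Y$. Indeed, it is singled out by a finite cover of $Y$ by ideal disks, together with a rational number for each disk that is within $1$ of the values of $\Theta$ there. For an ideal point $z\in Y$, the average of $\Theta$ over $z,\dots,F^{n-1}(z)$ is within $\frac2n\max_{\mathbb A}|u|$ of $2\pi\theta$. This proves the claim.

\smallskip
For $z\in Y$, let $I(z)$ be the integral of $\phi$ against the curve measure through $z$. Equivalently, $I(\xi(\zeta))$ is the mean of $A_q\phi\circ\xi$ over the circle through $\zeta$. By the claim, we can find coprime integers $k,l$, with $l$ as large as we wish, such that $|\theta-k/l|<l^{-2}$. The points $\lambda^j$ for $0\leq j<l$ are then within $2\pi/l$ of distinct $l$-th roots of unity. Hence $|A_{lq}\phi(z)-I(z)|$ is at most the modulus of continuity of $A_q\phi$ at scale $K/l$, where the integer $K$ depends only on $\xi|_{\mathbb A}$. It follows that $I$ is computable on $Y$.

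The function $I$ is continuous, it is at most $P(\phi)$, and it equals $P(\phi)$ on the curve that defines $\mu$. Fix an ideal disk contained in $Y$ that meets this curve. Then $P(\phi)$ is the supremum of $I$ over the ideal points of this disk, so it is lower semi-computable. \qed

\begin{remark}\label{rem:nonuniform}
Let $f_s(z)\coloneqq s(e^{2\pi i\theta}z+z^2)$, with $\theta$ the golden mean. A small invariant subdisk $\Delta_0$ of the Siegel disk of $f_1$ is convex. For $0<s<1$ we have $f_s(\ol\Delta_0)=s\ol\Delta_0\subseteq\Delta_0$, so every orbit of $f_s$ in $\Delta_0$ converges to $0$. Let $\phi\geq0$ be computable, supported in $\Delta_0\smallsetminus\{0\}$, and at least $1$ on an invariant curve of $f_1$. Then $P(f_s,\phi)=\log2$ for $0<s<1$, while $P(f_1,\phi)\geq1$. A function computed from oracles is continuous, so no single algorithm computes $P(f,\phi)$ for all quadratic polynomials $f$.
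\end{remark}

\section{Computability on the Julia set}\label{sec:julia}

\subsection{Proof of Theorem~\ref{thm:julia}}

Lower semi-computability is Proposition~\ref{prop:lower}. Suppose that no boundary measure is an equilibrium state for $f|_J$ and $\phi$. Then $\pair{\nu}{\phi}<P_J(\phi)$ for each boundary measure $\nu$, and hence also for all curve measures close to an end of a rotation domain. So the ergodic measures $\mu$ with $\mu(J)=0$ and $\pair{\mu}{\phi}\geq P_J(\phi)$ are all carried by one compact set $Q$ disjoint from $J$.

Choose a computable function $\chi\colon\ccx\to[0,1]$ with $\chi=0$ on $J$ and $\chi=1$ on $Q$. It can be built from a finite cover of $Q$ by ideal disks. Take a positive integer $C>\max\phi-P_J(\phi)$, and put $\phi'\coloneqq\phi-C\chi$. Every ergodic measure $\mu$ with $\mu(J)=0$ has zero entropy and satisfies $\pair{\mu}{\phi'}<P_J(\phi)$. Therefore $P(\phi')=P_J(\phi)$, and the equilibrium states for $f$ and $\phi'$ are exactly those for $f|_J$ and $\phi$. Now apply Theorem~\ref{thm:sphere} to $\phi'$. \qed

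\subsection{Quadratic Siegel polynomials}

Let $f$, $r$, and $\nu$ be as in Theorem~\ref{thm:siegel}. Let $\Delta$ be the Siegel disk, and put $\lambda\coloneqq e^{2\pi i\theta}$ and $\Lambda\coloneqq-\log r$. The linearizing series $\xi(\zeta)=\sum_{k\geq1}a_k\zeta^k$, with $a_1=1$, has radius of convergence $r$ and maps $\{|\zeta|<r\}$ conformally onto $\Delta$. For $0\leq\rho\leq r$, let $\mu_\rho$ be the distribution of $\xi(\rho e^{it})$ with $t$ uniform on $[0,2\pi]$. Each $\mu_\rho$ is ergodic and has zero entropy, and $\mu_r=\nu$.

The idea is to single out $\nu$ by its logarithmic energy. The set $Y\coloneqq\{1/z:z\in\ccx\smallsetminus\Delta\}$ is a continuum of capacity $1/r$, and its equilibrium measure in the sense of potential theory is the image of $\nu$ under $z\mapsto1/z$. Fix a rational $r_0>0$ with $\{|z|\leq r_0\}\subseteq\Delta$. The function $\iota(z)\coloneqq\bar z/\max\{|z|^2,r_0^2\}$, with $\iota(\infty)\coloneqq0$, is computable on $\ccx$ and equals $1/z$ off $\Delta$. For $0<\delta\leq1$ and a measure $\mu$ on $\ccx$, define
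\[
K_\delta(\mu)\coloneqq\iint\log\max\{|\iota(z)-\iota(w)|,\delta\}\dd\mu(z)\dd\mu(w).
\]
For rational $\delta$ this is a computable function of $\mu$. It is nondecreasing in $\delta$.

\begin{lemma}\label{lem:energy}
There is an integer $C\geq1$ such that $K_\delta(\mu)\leq\Lambda+C\sqrt\delta$ for all $\delta$ and all measures $\mu$ on $J$. We have $K_\delta(\nu)\geq\Lambda$ for all $\delta$. If $\mu\neq\nu$ is a measure on $J$, then $K_\delta(\mu)<\Lambda$ for small $\delta$.
\end{lemma}

\begin{proof}
As $\delta\downarrow0$, the number $K_\delta(\mu)$ decreases to $\iint\log|x-y|\dd\iota_*\mu(x)\dd\iota_*\mu(y)$. Among measures on $Y$, this integral has maximum $\Lambda$, attained only at $\iota_*\nu$. This gives the last two assertions.

For the first, let $m$ be the convolution of $\iota_*\mu$ with the uniform measure on the circle $|x|=\delta$. Averaging $\log|x-y|$ over a circle of radius $\delta$ in one variable gives $\log\max\{|x-y|,\delta\}$. Averaging in the other variable can only increase this, by subharmonicity. So $K_\delta(\mu)\leq\iint\log|x-y|\dd m(x)\dd m(y)$, which is at most the logarithm of the capacity of the closed $\delta$-neighborhood of $Y$. Since $Y$ is a continuum, Koebe's distortion theorem bounds its Green function with pole at $\infty$ by $C\sqrt\delta$ on this neighborhood. So the capacity of the neighborhood is at most $e^{C\sqrt\delta}/r$.
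\end{proof}

To control entropy we use the computable functions $e_n\coloneqq\frac2n\log^+|Df^n|$. By Ruelle's inequality \cite[Chapter~11]{PU10},
\begin{equation}\label{eq:ruelle}
h_\mu(f)\leq\pair{\mu}{e_n}\qquad\text{for all }n\text{ and all ergodic measures }\mu\text{ on }J.
\end{equation}
For $0\leq i<m$, cut an orbit of length $n$ into blocks of length $m$ starting at time $i$. The two incomplete blocks contribute at most $2m\log L$ to $\log^+|Df^n|$. Averaging over $i$ gives
\begin{equation}\label{eq:blocks}
e_n\leq A_ne_m+\frac{4m\log L}{n}.
\end{equation}

\begin{lemma}\label{lem:family}
The interval $[0,r]$ is recursively compact, and $\rho\mapsto\mu_\rho$ is computable on it. As $n\to\infty$, both $\int W_\sigma(V_n(z),\mu_\rho)\dd\mu_\rho(z)$ and $\pair{\mu_\rho}{e_n}$ tend to $0$ uniformly in $\rho\in[0,r]$.
\end{lemma}

\begin{proof}
The coefficients $a_k$ are uniformly computable from $(\lambda^k-\lambda)a_k=\sum_{i+j=k}a_ia_j$. Since $\Delta\subseteq\{|z|\leq2\}$, the area formula gives $\sum_kk|a_k|^2\rho^{2k}\leq4$ for $\rho\leq r$. For $\rho>r$ this series diverges. So $[0,r]$ is the set of $\rho\in[0,2]$ for which all partial sums are at most $4$, and it is recursively compact. For $\rho\leq r$, the function $t\mapsto\xi(\rho e^{it})$ is within $2/\sqrt n$ of its $n$-th partial sum in $L^2$. So $\mu_\rho$ is computable from $\rho$.

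Next we check that $\pair{\mu_\rho}{\log|f'|}=0$. For $\rho<r$ this is the mean value property of the harmonic function $\log|f'\circ\xi|$. For $\rho=r$, note that the equilibrium potential of the continuum $Y$ equals $\Lambda$ at every point of $Y$. Evaluate it at $0$ and at $1/c$, where $c\coloneqq-\lambda/2\notin\Delta$ is the critical point. Subtracting gives $\int\log|z-c|\dd\nu(z)=\log|c|$, so $\pair{\nu}{\log|f'|}=\log|2c|=0$.

By the ergodic theorem and bounded convergence, both sequences in the statement tend to $0$ for each $\rho$. Their terms are nonnegative and continuous in $\rho$. After multiplication by $n$, both sequences are subadditive. The convergence is therefore uniform, by the subadditive version of Dini's theorem.
\end{proof}

We construct the potential by successive small corrections of Birkhoff averages. Related methods produce potentials with prescribed equilibrium or maximizing measures in \cite{IP84,Je06,He26}. Here each choice must be made without access to $\nu$ or $r$, so we make it for all $\mu_\rho$ at once.

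\begin{proof}[\bf Proof of Theorem~\ref{thm:siegel}]
Put $\eps_k\coloneqq100^{-k}$ and $\delta_k\coloneqq(\eps_k/C)^2$, with $C$ from Lemma~\ref{lem:energy}. We compute integers $n_k$ and functions $b_k\in C(\ccx)$ such that
\begin{equation}\label{eq:induction}
b_k+e_{n_k}\leq\Lambda+\eps_k\ \text{ on }J,\qquad\pair{\nu}{b_k}\geq\Lambda-\eps_k .
\end{equation}
By Lemmas~\ref{lem:energy} and~\ref{lem:family}, we may start with $b_1\coloneqq K_{\delta_1}\circ V_{n_1}-e_{n_1}$ for a sufficiently large $n_1$.

Suppose that $n_k$ and $b_k$ have been found. Write
\[
w_n\coloneqq K_{\delta_{k+1}}\circ V_n-e_n-A_nb_k,\qquad\tau(\rho)\coloneqq K_{\delta_{k+1}}(\mu_\rho)-\pair{\mu_\rho}{b_k}.
\]
Search for $n$ such that
\begin{equation}\label{eq:search}
\frac{4n_k\log L}{n}<\eps_k\qquad\text{and}\qquad\int|w_n-\tau(\rho)|\dd\mu_\rho<\eps_{k+1}\ \text{ for all }\rho\in[0,r].
\end{equation}
By Lemma~\ref{lem:family} these conditions are semi-decidable. They hold for all large $n$, by the same lemma and the uniform continuity of $\mu\mapsto K_{\delta_{k+1}}(\mu)-\pair{\mu}{b_k}$. Having found such an $n$, set
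\[
n_{k+1}\coloneqq n,\qquad c_k\coloneqq\max\{-3\eps_k,\min\{w_n,3\eps_k\}\},\qquad b_{k+1}\coloneqq A_nb_k+c_k .
\]

\smallskip
\emph{Claim 1.} Condition \eqref{eq:induction} holds for $k+1$. Moreover,
\begin{equation}\label{eq:max}
b_{k+1}+e_{n_{k+1}}\leq\max\{K_{\delta_{k+1}}\circ V_{n_{k+1}},\ \Lambda-\eps_k\}\quad\text{on }J.
\end{equation}

\emph{Proof of Claim 1.} We have $c_k\leq\max\{w_n,-3\eps_k\}$, so
\[
b_{k+1}+e_n\leq\max\{K_{\delta_{k+1}}\circ V_n,\ A_nb_k+e_n-3\eps_k\}.
\]
By \eqref{eq:blocks}, \eqref{eq:search}, and \eqref{eq:induction}, the second entry is at most $A_n(b_k+e_{n_k})-2\eps_k\leq\Lambda-\eps_k$ on $J$. This gives \eqref{eq:max}. With Lemma~\ref{lem:energy}, it gives the first half of \eqref{eq:induction} for $k+1$.

Since $e_{n_k}\geq0$, \eqref{eq:induction} implies $|\pair{\nu}{b_k}-\Lambda|\leq\eps_k$. So $|\tau(r)|\leq3\eps_k$, by Lemma~\ref{lem:energy}, and hence $|c_k-\tau(r)|\leq|w_n-\tau(r)|$. Now \eqref{eq:search} with $\rho=r$ gives
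\[
\pair{\nu}{b_{k+1}}\geq\pair{\nu}{b_k}+\tau(r)-\eps_{k+1}=K_{\delta_{k+1}}(\nu)-\eps_{k+1}\geq\Lambda-\eps_{k+1}.
\]
This proves the claim.

\smallskip
Define $\phi\coloneqq b_1+\sum_{k\geq1}c_k$. It is computable, since $\|c_k\|\leq3\eps_k$. For an invariant measure $\mu$ we have $\pair{\mu}{b_k}=\pair{\mu}{b_1+c_1+\dots+c_{k-1}}$, and so
\begin{equation}\label{eq:tail}
|\pair{\mu}{\phi}-\pair{\mu}{b_k}|\leq4\eps_k .
\end{equation}
In particular, $\pair{\nu}{\phi}=\Lambda$.

\smallskip
\emph{Claim 2.} Every ergodic measure $\mu\neq\nu$ on $J$ satisfies $h_\mu(f)+\pair{\mu}{\phi}<\Lambda$.

\emph{Proof of Claim 2.} Choose $\delta$ with $K_\delta(\mu)<\Lambda$. We have $V_n(z)\to\mu$ for $\mu$-almost every $z$, and $n_k\to\infty$. So for large $k$, the inequalities
\[
K_{\delta_{k+1}}\circ V_{n_{k+1}}\leq K_\delta\circ V_{n_{k+1}}\leq\Lambda-\eps_k
\]
hold on a set of $\mu$-measure at least $1/2$. On this set use \eqref{eq:max}, and elsewhere use \eqref{eq:induction}. Together with \eqref{eq:ruelle} and \eqref{eq:tail}, this gives
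\[
h_\mu(f)+\pair{\mu}{\phi}\leq\pair{\mu}{b_{k+1}+e_{n_{k+1}}}+4\eps_{k+1}\leq\Lambda-\eps_k/2+5\eps_{k+1}<\Lambda .
\]

\smallskip
Since $h_\nu(f)=0$, Claim~2 and the ergodic decomposition show that $P_J(\phi)=\pair{\nu}{\phi}=-\log r$ and that $\nu$ is the unique equilibrium state. It follows that each of (ii) and (iii) implies (i).

Conversely, suppose that $r$ is computable. Then $\nu=\mu_r$ is computable by Lemma~\ref{lem:family}. A quadratic polynomial has no Herman ring and at most one cycle of Siegel disks, so $\nu$ is the only boundary measure. If $\nu$ is an equilibrium state for $f|_J$ and $\psi$, then $P_J(\psi)=\pair{\nu}{\psi}$ is computable. Otherwise Theorem~\ref{thm:julia} applies. This proves (ii) and (iii).
\end{proof}

\section{Computability of equilibrium states for expanding Thurston maps}\label{sec:thurston}

We refer to \cite{BM17} for expanding Thurston maps and visual metrics. Such a map is an orientation-preserving branched covering map with finite topological entropy, and a visual metric induces the usual topology. If the map has a periodic critical point, its entropy is not upper semicontinuous \cite{LS24}. For this reason \cite{BHLS25} treats these maps through Jacobians. However, Proposition~\ref{prop:criterion} needs only the differentiability of the pressure.

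Let $\cL_\phi u(w)\coloneqq\sum_{y\in f^{-1}(w)}\deg_f(y)e^{\phi(y)}u(y)$. We use the following results of Li \cite[Theorem~1.1, Lemma~5.15, and Theorem~6.13]{Li18}.

\begin{theorem}[Li]\label{thm:li}
Let $f$ be an expanding Thurston map, and let $\phi,\psi$ be H\"older continuous with respect to a visual metric for $f$. Then $\phi$ has a unique equilibrium state $\mu_\phi$, the sequence $\|\log\cL_\phi^n1-nP(f,\phi)\|$ is bounded, and $t\mapsto P(f,\phi+t\psi)$ has derivative $\pair{\mu_\phi}{\psi}$ at $t=0$.
\end{theorem}

\begin{proof}[\bf Proof of Theorem~\ref{thm:thurston}]
The H\"older functions are dense in $C(\ccx)$. Both $P(f,\phi)$ and $\frac1n\log\cL_\phi^n1$ are $1$-Lipschitz in $\phi$. So by Theorem~\ref{thm:li}, $\frac1n\log\cL_\phi^n1\to P(f,\phi)$ uniformly on $\ccx$ for every continuous $\phi$. The minimum of $\cL_\phi^n1$ is supermultiplicative in $n$, and its maximum is submultiplicative. Hence
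\[
\sup_{n\geq1}\frac1n\log\min\cL_\phi^n1=P(f,\phi)=\inf_{n\geq1}\frac1n\log\max\cL_\phi^n1 .
\]
By Lemma~\ref{lem:sums}, $P(f,\phi)$ is computable from $f$ and $\phi$.

Now let $\phi$ be H\"older continuous. The difference quotients $(P(f,\phi+t\psi)-P(f,\phi))/t$ are $1$-Lipschitz in $\psi$. So the derivative formula of Theorem~\ref{thm:li} extends to all continuous $\psi$, that is, \eqref{eq:diff} holds with $\mu=\mu_\phi$. Proposition~\ref{prop:criterion} then computes $\mu_\phi$.
\end{proof}

\end{document}
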